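\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\esp}{\mathbb{E}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Cor}{Corollary}

\title{Haldane pseudopotentials in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a 2D Fermi gas in a constant magnetic field, with a repulsive
pair interaction of range $a$ that may have a hard core. The
thermodynamic limit is taken first. We prove that, for $\ell$ odd and
filling factors between $1/(\ell+2)$ and $1/\ell$, the ground state
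energy is asymptotic, as $a\to0$, to $a^{2\ell}$ times an explicit
scattering coefficient times the infinite volume ground state energy
of the $\ell$-th Haldane pseudopotential. This reduction was known
for a fixed number of particles. No spectral gap is used. We also show
that, for fixed $a$, the energy decays like $e^{-\nu^{-1}|\log\nu|}$
as the filling factor $\nu$ tends to $0$.
\vskip.5cm\noindent \textsc{R\'esum\'e.} Pour un gaz de fermions plan
soumis \`a un champ magn\'etique constant et \`a une r\'epulsion de
courte port\'ee, nous justifions les pseudo-potentiels de Haldane \`a
la limite thermodynamique. Nous calculons aussi l'asymptotique
logarithmique de l'\'energie fondamentale \`a faible remplissage.
\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{Introduction}
We identify $\R^2$ with $\C$ and start from the Landau Hamiltonian
\[
H_0:=(-i\nabla-A)^2-2,\qquad A=(-x_2,x_1).
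\]
The field is $b=2$, so a flux quantum occupies the area $\pi$. The
spectrum of $H_0$ is $\{0,4,8,\dots\}$. Its quadratic form is
$4\|\cD\psi\|^2$, where $\cD:=\bar\partial+z/2$. Let $\Pi$ be the
projection onto the kernel of $H_0$. The magnetic translations
$U_w\psi(z):=e^{i\,{\rm Im}(z\bar w)}\psi(z-w)$ commute with $\cD$ and
$\Pi$. For each $w\in\C$, an orthonormal basis of ${\rm Ran}\,\Pi$ is
given by
\[
\varphi_{k,w}:=U_w\varphi_k,\qquad
\varphi_k(z):=(\pi k!)^{-1/2}z^ke^{-|z|^2/2},\qquad k\geq0.
\]
The particles interact through $v_a(x):=a^{-2}v(x/a)$, $a>0$, where
\begin{itemize}
\item ${\bf H}_1$: $v:\R^2\to[0,+\infty]$ is measurable, radial, and
vanishes for $|x|>1$.
\item ${\bf H}_2$: $v$ is positive on a set of positive measure.
\end{itemize}
By scaling, this is the same as the fixed interaction $v$ in the field
$2a^2$. Set $\Lambda_L:=(-L/2,L/2)^2$. We call $\Psi\in
H^1_0(\Lambda_L^N)$ admissible if it is antisymmetric and normalized,
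and we extend it by $0$ to $\C^N$. Its energy is
\[
\cE_a(\Psi):=\sum_{j=1}^N4\|\cD_j\Psi\|^2
+\sum_{i<j}\int v_a(z_i-z_j)|\Psi|^2 .
\]
Let $E_a(N,L)$ be the infimum of $\cE_a$ over admissible functions.
The ground state energy per flux quantum at filling factor $\nu$ is
described by
\[
e_a^-(\nu):=\liminf\frac{\pi E_a(N,L)}{L^2},\qquad
e_a^+(\nu):=\limsup\frac{\pi E_a(N,L)}{L^2},
\]
where $L\to\infty$ and $\pi N/L^2\to\nu$. Our aim is to find the
behavior of $e_a^\pm(\nu)$ when the gas is dilute.

Following Laughlin \cite{La}, Haldane \cite{Ha} and Trugman--Kivelson
\cite{TK}, one models this gas on ${\rm Ran}\,\Pi$ by the
pseudopotentials $\fH_j:=\sum_{p<q}P_j^{pq}$, where $P_j^{pq}$ projects
the pair $(p,q)$ onto relative angular momentum $j$. To use them in
infinite volume, we express them by occupation numbers. Let $c(\psi)$
be the fermionic annihilation operators; they are antilinear in $\psi$
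and $\|c(\psi)\|=\|\psi\|$. Set
$n_{k,w}:=c(\varphi_{k,w})^*c(\varphi_{k,w})$ and $n_k:=n_{k,0}$.
Expanding $\varphi_k\otimes\varphi_0$ in the variables $(z_1\pm
z_2)/\sqrt2$ and using
$\int|\varphi_{i,w}\rangle\langle\varphi_{j,w}|\,dw=\pi\delta_{ij}\Pi$,
one finds
\begin{equation}\label{haldane}
\frac1\pi\int_\C n_{0,w}\,n_{k,w}\,dw
=2^{-k}\sum_{j=0}^k\binom kj\fH_j,\qquad k\geq1 .
\end{equation}
Let $\cS$ be the set of states on the CAR algebra over ${\rm Ran}\,\Pi$
that are gauge invariant and invariant under the automorphisms
$\tau_w:c(\psi)\mapsto c(U_w\psi)$, $w\in\C$. The filling factor of
$\omega\in\cS$ is $\omega(n_0)$. For $m\geq1$, set
\[
\cS_m:=\{\omega\in\cS;\ \omega(n_0n_k)=0\text{ for }0<k<m\}.
\]
By \eqref{haldane}, these are the states in which
$\fH_0,\dots,\fH_{m-1}$ carry no energy. In such a state,
$2^m\omega(n_0n_m)$ is the energy of $\fH_m$ per flux quantum. The
ground state energy of the $\ell$-th pseudopotential is thus
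\[
\fe_\ell(\nu):=\inf\{2^\ell\omega(n_0n_\ell);\ \omega\in\cS_\ell,\
\omega(n_0)=\nu\},\qquad\inf\emptyset:=+\infty .
\]
It does not depend on $v$. The interaction enters through the
scattering parameters
\begin{equation}\label{beta}
\beta_\ell:=\inf_f\int_{\R^2}|x|^{2\ell}
\left(|\nabla f|^2+\tfrac12v|f|^2\right)dx,\qquad\ell\geq1,
\end{equation}
where $f\in H^1_{\rm loc}(\R^2\setminus\{0\})$ is radial and equals $1$
for large $|x|$. One has $0<\beta_\ell\leq4\pi\ell$, with equality for
hard disks of diameter $1$. In the notation of \cite{SY},
$\beta_\ell=4\pi\ell b_\ell$. Our main result is

\begin{Th}\label{main}
Assume ${\bf H}_1$--${\bf H}_2$ and let $\ell\geq1$ be odd. The function
$\fe_\ell$ vanishes on $[0,\frac1{\ell+2}]$, is positive and finite on
$(\frac1{\ell+2},\frac1\ell]$, and is infinite beyond $\frac1\ell$. For
$0<\nu<1/\ell$, one has
\begin{equation}\label{limit}
\lim_{a\to0}a^{-2\ell}e_a^\pm(\nu)
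=\frac{\beta_\ell}{\pi\,2^\ell\,\ell!}\,\fe_\ell(\nu).
\end{equation}
\end{Th}

\noindent This gives the leading term of the energy at every
$\nu\in(0,1)$ other than $1/3,1/5,\dots$. Across each of these values,
the order of the energy changes by a factor $a^{4}$. The proof also
shows that the averaged local correlations of ground states accumulate
only at minimizers for $\fe_\ell$ (see Theorem~\ref{lower}). In the
grand canonical ensemble, we get

\begin{Cor}\label{plateau}
Assume ${\bf H}_1$--${\bf H}_2$ and let $m\geq3$ be odd. Let $\mu_a$
satisfy $a^{-2m}\mu_a\to+\infty$ and $a^{4-2m}\mu_a\to0$ as $a\to0$. If
$N_{a,L}$ minimizes $N\mapsto E_a(N,L)-\mu_aN$, then
\[
\lim_{a\to0}\ \limsup_{L\to\infty}
\left|\frac{\pi N_{a,L}}{L^2}-\frac1m\right|=0 .
\]
\end{Cor}

\noindent Our estimates are explicit enough to treat the other dilute
regime, in which the field and the interaction are fixed.

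\begin{Th}\label{tail}
Assume ${\bf H}_1$--${\bf H}_2$. For every $a>0$,
\[
\lim_{\nu\downarrow0}\frac{\log e_a^\pm(\nu)}{\nu^{-1}\log\nu}=1 .
\]
\end{Th}

Lewin and Seiringer \cite{LS} derived $\fH_0$ for trapped bosons, with
errors that grow with $N$, and asked for errors independent of $N$.
Seiringer and Yngvason \cite{SY} treated all $\ell$ and both
statistics. They proved resolvent convergence as $a\to0$ for fixed $N$,
and left the dependence on $N$ as an open problem. Rougerie \cite{Ro}
calls uniformity in $N$ the main open problem in the derivation of the
Laughlin state, and ties it to the spectral gap conjecture. A uniform
gap for $\fH_1$ on the sphere was obtained recently in \cite{OA} (see
also \cite{Ga,SK}). These works concern the effective Hamiltonian, not
its derivation, and we do not use them. Theorem~\ref{main} settles the
uniformity problem for the energy of the homogeneous Fermi gas, in all
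channels $\ell$.

We do not treat bosons or traps, and we obtain neither a gap nor a rate
in \eqref{limit}. At $\nu=1/\ell$, we prove only the lower bound in
\eqref{limit}. For $\ell\geq3$, the constraint defining $\cS_\ell$ is
imposed in infinite volume; we do not compare $\fe_\ell$ with
constrained minima in finite volume.

The lower bounds rest on the enlargement of obstacles that Klopp
\cite[Lemma 3]{Kl}, building on \cite{CHKR}, used to study Lifshitz
tails. Within a Landau level, a small disk dominates a much larger one,
up to an explicit factor and a small error carried by a still larger
disk. This is an operator inequality, so it can be summed over a random
family of centers. Here, the obstacles seen by one particle are the
other $N-1$ particles. Freezing them reduces the main estimates to one
particle inequalities, in which $N$ does not appear. To allow for
higher Landau levels and to get the sharp constant, we combine this
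idea with the Dyson lemma \cite{Dy} in the form given in \cite[Lemma
1]{SY}.

\section{Infinite volume states}\label{states}
From now on, ${\bf H}_1$--${\bf H}_2$ are assumed, and $D(w,r)$ is the
open disk of center $w$ and radius $r$. The sets $\cS_m$ are convex and
weak-$*$ compact. Hence, $\fe_\ell$ is convex and, when finite, is
attained.

For a normalized antisymmetric $N$-particle function $\Psi$ and a
square or disk $\mathcal O$, define a state on the CAR algebra over
${\rm Ran}\,\Pi$ by
\[
\omega_{\Psi,\mathcal O}(B):=\frac1{|\mathcal O|}\int_{\mathcal O}
\langle\Psi,\tau_w(B)\Psi\rangle\,dw .
\]
It is gauge invariant, and $\tau_w\tau_x$ differs from $\tau_{w+x}$ by
a gauge transformation. So, when $|\mathcal O|\to\infty$, all limit
points of such states belong to $\cS$.

The kernel of $\Pi$ is $\Pi(\cdot,x)=\pi^{-1/2}\varphi_{0,x}$. Set
\[
c_x:=\pi^{-1/2}c(\varphi_{0,x})=\sum_{k\geq0}\varphi_k(x)\,c(\varphi_k).
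\]
For $\omega\in\cS$ with GNS vector $\Omega$, let
$\rho_n(x_1,\dots,x_n):=\|c_{x_n}\cdots c_{x_1}\Omega\|^2$. By
invariance, and as $\|c_x\|^2=1/\pi$,
\begin{equation}\label{corr}
\rho_1=\frac{\omega(n_0)}\pi,\qquad
\rho_2(x,y)=\rho(x-y)\leq\frac1{\pi^2},\qquad
\rho_3(x,y,z)\leq\frac{\rho(x-y)}\pi ,
\end{equation}
where $\rho$ is an even function, the pair correlation of $\omega$.

\begin{Le}\label{zero}
Let $m\geq1$.
\begin{enumerate}
\item If $\omega\in\cS_m$, then $\rho(x)\leq|x|^{2m}/(\pi^2m!)$ and, as
$x\to0$,
\begin{equation}\label{pair}
\rho(x)=\frac{|x|^{2m}}{\pi^2m!}\left(\omega(n_0n_m)+O(|x|)\right).
\end{equation}
\item If $m$ is even, then $\cS_m=\cS_{m+1}$.
\item If $m$ is odd, $\cS_m$ contains states of every filling factor in
$[0,1/m]$.
\end{enumerate}
\end{Le}

\begin{proof}
For $\omega\in\cS_m$, one has $c(\varphi_k)c(\varphi_0)\Omega=0$ for
$k<m$. Thus,
\[
\rho(x)=\frac1\pi\Big\|\sum_{k\geq m}\varphi_k(x)\,
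c(\varphi_k)c(\varphi_0)\Omega\Big\|^2 .
\]
The operator $\sum_{k\geq j}\varphi_k(x)c(\varphi_k)$ has squared norm
$\sum_{k\geq j}|\varphi_k(x)|^2\leq|x|^{2j}/(\pi j!)$. Taking $j=m$ and
$j=m+1$ gives (1).

The vector valued function $F(z,w):=e^{(|z|^2+|w|^2)/2}c_zc_w\Omega$ is
entire and antisymmetric. By (1), $F/(z-w)^m$ is locally bounded, hence
entire. If $m$ is even, this quotient is antisymmetric and vanishes on
the diagonal. Then $\rho(x)=o(|x|^{2m})$, and \eqref{pair} gives
$\omega(n_0n_m)=0$. This proves (2).

For (3), let $\Psi$ be the normalized Laughlin function, proportional
to $\prod_{i<j}(z_i-z_j)^m\prod_je^{-|z_j|^2/2}$. Its polynomial part
has degree $M:=m(N-1)$ in each variable. As $\Psi(\cdot,w,\dots)$
vanishes to order $m$ at $w$, one has
$c(\varphi_{k,w})c(\varphi_{0,w})\Psi=0$ for $k<m$. Moreover,
\[
\int_\C\langle\Psi,n_{0,w}\Psi\rangle\,dw=\pi N,\qquad
\langle\Psi,n_{0,w}\Psi\rangle\leq\pi\sum_{k\leq M}|\varphi_k(w)|^2 .
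\]
The integral of the last sum over $|w|^2>M$ equals
$\esp(M+1-X)_+\leq1+\sqrt M$, where $X$ is a Poisson variable of mean
$M$. So, as $N\to\infty$, any limit point of
$\omega_{\Psi,D(0,\sqrt M)}$ belongs to $\cS_m$ and has filling factor
$1/m$. Mixing it with the vacuum gives the smaller values.
\end{proof}

Our results follow from three estimates. The first one is a lower
bound with the sharp constant.

\begin{Th}\label{lower}
Let $\ell\geq1$. Let $\Psi_j$ be admissible with $N_j$ particles in
$\Lambda_{L_j}$. Assume that $a_j\to0$, $L_j\to\infty$, and
\[
\frac{\pi N_j}{L_j^2}\to\nu<\infty,\qquad
\frac{\pi\,\cE_{a_j}(\Psi_j)}{a_j^{2\ell}L_j^2}\to\epsilon<\infty .
\]
Then, every limit point $\omega$ of $\omega_{\Psi_j,\Lambda_{L_j}}$
belongs to $\cS_\ell$ and satisfies
\[
\omega(n_0)=\nu,\qquad
\beta_\ell\,\omega(n_0n_\ell)\leq\pi\,\ell!\,\epsilon .
\]
\end{Th}

\noindent The second one locates the critical filling factors,
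uniformly in $m$.

\begin{Th}\label{threshold}
For $\delta\in(0,1]$, there exists $C>1$, depending only on $\delta$
and $v$, such that, for all integers $m\geq2$, all $0<a\leq\sqrt m/C$
and all $\nu>(1+\delta)/m$,
\[
e_a^-(\nu)\geq C^{-m}\left(a^2/m\right)^{m-1}.
\]
\end{Th}

\noindent The third one turns an infinite volume state into a trial
function.

\begin{Th}\label{upper}
For $\eta\in(0,1/3)$, there exists $C_\eta>0$ with the following
property. Let $\omega\in\cS$ have pair correlation $\rho$. Let $f\in
H^1_{\rm loc}(\R^2)$ be radial, with $0\leq f\leq1$ and $f=1$ for large
$|x|$. Let $L_0\geq\max(1,a/\eta)$. Set
\[
\theta:=L_0^2\int(1-f^2)\rho,\qquad
I:=\int\left(|\nabla f|^2+\tfrac12v_af^2\right)\rho
+\frac{\|\nabla f\|_1}\pi\int|\nabla f|\rho .
\]
If $\theta<1$ and $0<\nu<(1-3\eta)\,\omega(n_0)-\pi\sqrt\theta$, then
\[
e_a^+(\nu)\leq\frac\pi{1-\theta}
\left(\sqrt I+\frac{C_\eta}{L_0}\right)^2 .
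\]
\end{Th}

\noindent These theorems are proved in sections~\ref{sec-lower},
\ref{sec-threshold} and~\ref{sec-upper}. We first derive the results of
the introduction from them.

\begin{proof}[Proof of Theorem~\ref{main}]
We begin by showing that, for $m\geq1$, $\omega\in\cS_m$ and
$0<\nu<\omega(n_0)$,
\begin{equation}\label{limsup}
\limsup_{a\to0}a^{-2m}e_a^+(\nu)
\leq\frac{\beta_m}{\pi\,m!}\,\omega(n_0n_m).
\end{equation}
Pick $f_0$ nearly optimal for $\beta_m$. Replacing it by
$\min(|f_0|,1)$ and cutting it off near $0$, we may assume that $0\leq
f_0\leq1$ and $f_0\in H^1_{\rm loc}(\R^2)$; a cutoff at radius $r$ costs
$o(1)$ as $r\to0$. Fix $\eta$ with $\nu<(1-3\eta)\omega(n_0)$. Apply
Theorem~\ref{upper} with $f=f_0(\cdot/a)$ and $L_0=a^{-m-1/2}$. By
Lemma~\ref{zero}, $\theta=O(a)$ and
\[
I=\frac{a^{2m}}{\pi^2m!}\left(\omega(n_0n_m)\int|x|^{2m}
\left(|\nabla f_0|^2+\tfrac12vf_0^2\right)+O(a)\right).
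\]
As $1/L_0=o(a^m)$, this yields \eqref{limsup}.

Next, we claim that
\begin{equation}\label{maxdens}
\omega(n_0)\leq1/m\qquad\text{for all }\omega\in\cS_m .
\end{equation}
This is clear for $m=1$. If it failed for some $m\geq2$, we could pick
$\nu$ with $1/m<\nu<\omega(n_0)$. Then \eqref{limsup} would give
$e_a^+(\nu)=O(a^{2m})$, whereas Theorem~\ref{threshold} bounds
$a^{2-2m}e_a^-(\nu)$ away from $0$.

Let $\ell$ be odd. By \eqref{maxdens} and Lemma~\ref{zero}(3),
$\fe_\ell$ is finite exactly on $[0,1/\ell]$. It vanishes at $\nu$ if
and only if $\cS_{\ell+1}=\cS_{\ell+2}$ contains a state of filling
factor $\nu$, that is, if and only if $\nu\leq1/(\ell+2)$.

Fix $\nu\in(0,1/\ell)$. Apply \eqref{limsup} to a minimizer for
$\fe_\ell(\nu')$, $\nu<\nu'<1/\ell$, and let $\nu'\downarrow\nu$. Being
convex, $\fe_\ell$ is continuous on $(0,1/\ell)$, so we get the upper
bound in \eqref{limit}. For the lower bound, pick $a_j\to0$ realizing
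$\epsilon:=\liminf a^{-2\ell}e_a^-(\nu)$. Then pick $N_j$, $L_j$ and
$\Psi_j$ as in Theorem~\ref{lower}, with this $\epsilon$. That theorem
gives $\beta_\ell2^{-\ell}\fe_\ell(\nu)\leq\pi\ell!\,\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{plateau}]
By the Pauli principle, the expected number of particles in ${\rm
Ran}\,\Pi$ is at most $\tr(\car_{\Lambda_L}\Pi)=L^2/\pi$. Hence,
$E_a(N,L)\geq4(N-L^2/\pi)$. So, for small $a$, $N_{a,L}$ exists and is
$O(L^2)$. Comparison with $N=0$ gives
$E_a(N_{a,L},L)\leq\mu_aN_{a,L}$.

Let $a_j\to0$ and $L_j\to\infty$ be such that $\pi N_{a_j,L_j}/L_j^2$
tends to some $\nu_*>0$. Theorem~\ref{lower} applies with $\ell=m-2$
and $\epsilon=0$. It yields a state of filling factor $\nu_*$ in
$\cS_{m-1}=\cS_m$. By \eqref{maxdens}, $\nu_*\leq1/m$.

Conversely, for $0<\nu<1/m$, comparison with $N=\lfloor\nu
L^2/\pi\rfloor$ gives
\[
\liminf_{L\to\infty}\pi N_{a,L}/L^2\geq\nu-e_a^+(\nu)/\mu_a .
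\]
By Theorem~\ref{main}, the right hand side tends to $\nu$ as $a\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
Fix $\delta\in(0,1/2)$ and let $\nu$ be small. Let $m$ be the smallest
integer larger than $(1+\delta)/\nu$. Theorem~\ref{threshold} gives
$\log e_a^-(\nu)\geq-m\log m-O(m)$.

Now, let $m$ be the largest odd integer not exceeding $(1-\delta)/\nu$,
and pick $\omega\in\cS_m$ of filling factor $1/m$. Fix a Lipschitz $f$
that vanishes for $|x|\leq a$ and equals $1$ for $|x|\geq2a$. By
Lemma~\ref{zero}(1), $\int(1-f^2)\rho$ and $I$ are at most
$\varepsilon:=C^m/m!$, with $C$ independent of $m$. Take
$\eta=\delta/6$ and $L_0^2=\nu^3/\varepsilon$. Then $\theta\leq\nu^3$
and $(1-3\eta)/m\geq(1+\delta/2)\nu$, so Theorem~\ref{upper} applies.
It gives $e_a^+(\nu)=O(\varepsilon\nu^{-3})$, that is, $\log
e_a^+(\nu)\leq-m\log m+O(m)$. It remains to let $\delta\to0$.
\end{proof}

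\section{The proof of Theorem~\ref{lower}}\label{sec-lower}
We first record that, for some $C>1$,
\begin{equation}\label{betalow}
\beta_K\geq C^{-K},\qquad K\geq1 .
\end{equation}
Indeed, by ${\bf H}_2$, one has $v\geq v_0>0$ on a set $\mathcal
A\subset\{|x|\geq r_0\}$ of positive measure, for some $r_0>0$. If
$|f|\geq1/2$ on $\mathcal A$, the integral in \eqref{beta}, with
$\ell=K$, is at least $v_0|\mathcal A|r_0^{2K}/8$. Otherwise, $|f|<1/2$
at some radius $r_1\geq r_0$. The Cauchy--Schwarz inequality on
$(r_1,\infty)$ then bounds the gradient term from below by $\pi
Kr_0^{2K}$.

For a finite set $Y\subset\C$ and $\psi\in H^1(\C)$ of compact support,
set
\[
q_Y(\psi):=4\|\cD\psi\|^2
+\frac12\sum_{w\in Y}\int v_a(z-w)|\psi(z)|^2dz .
\]
This form increases with $Y$, and the Landau gap gives
\begin{equation}\label{gap}
\|(1-\Pi)\psi\|^2\leq q_Y(\psi)/4 .
\end{equation}
If $\Psi$ is admissible and $Z'=(z_2,\dots,z_N)$, then, by antisymmetry,
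\begin{equation}\label{slice}
\cE_a(\Psi)=N\int q_{Z'}\big(\Psi(\cdot,Z')\big)\,dZ' .
\end{equation}
A set is called $d$-separated if its points are at mutual distances at
least $d$. The next lemma replaces each obstacle $v_a(\cdot-w)$ by the
operator
\[
Q_{K,w}:=\sum_{k=0}^K\frac{s^{2k}}{\pi k!}\,
|\varphi_{k,w}\rangle\langle\varphi_{k,w}| ,
\]
which depends on a radius $s$ but not on $a$.

\begin{Le}\label{enlarge}
Let $K\geq1$ and $s\geq2a$, and let $Y$ be $2s$-separated. Then,
\[
\sum_{w\in Y}\langle\psi,Q_{K,w}\psi\rangle\leq\kappa_K\,q_Y(\psi),
\qquad
\kappa_K:=e^{s^2}\left(\beta_K^{-1/2}\Big(\frac sa\Big)^K
+\frac{2^K}s\right)^2 .
\]
\end{Le}

\begin{proof}
Fix $w\in Y$ and set
\[
q_w:=\int_{D(w,s)}\left(4|\cD\psi|^2+\tfrac12v_a(z-w)|\psi|^2\right),
\qquad r_w:=\int_{D(w,s)}|(1-\Pi)\psi|^2 .
\]
Expand $F:=e^{|z|^2/2}U_w^*\psi$ as $\sum_kF_k(r)e^{ik\vartheta}$ in
polar coordinates, and put $u_k:=r^{-k}F_k$. For $s/2\leq t\leq s$, as
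$v$ is radial,
\begin{align*}
e^{s^2}q_w&\geq\int_{D(0,t)}
\left(4|\bar\partial F|^2+\tfrac12v_a|F|^2\right)\\
&\geq2\pi\sum_{k=0}^K\int_0^t
\left(|u_k'|^2+\tfrac12v_a|u_k|^2\right)r^{2k+1}dr .
\end{align*}
In the last integrals, $r^{2k+1}\geq t^{2k-2K}r^{2K+1}$. Extend $u_k$
by the constant $u_k(t)$ for $r>t$. Since $t\geq a$, \eqref{beta} and
scaling give
\begin{equation}\label{dyson}
e^{s^2}q_w\geq\beta_K\,(a/t)^{2K}\sum_{k=0}^K|F_k(t)|^2 .
\end{equation}
With $\gamma_k:=\langle\varphi_{k,w},\psi\rangle$, we have
\[
F=\sum_{k\geq0}\gamma_k(\pi k!)^{-1/2}z^k+\tilde F,\qquad
\tilde F:=e^{|z|^2/2}U_w^*(1-\Pi)\psi .
\]
The annulus $s/2\leq|z|\leq s$ has area larger than $s^2$. So we can
choose $t$ such that the mean of $|\tilde F|^2$ over $|z|=t$ is at most
$e^{s^2}r_w/s^2$. By \eqref{dyson} and Parseval's identity,
\[
\Big(\sum_{k=0}^K\frac{t^{2k}|\gamma_k|^2}{\pi k!}\Big)^{1/2}
\leq e^{s^2/2}\left(\beta_K^{-1/2}(t/a)^Kq_w^{1/2}
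+s^{-1}r_w^{1/2}\right).
\]
Multiply this by $(s/t)^K\leq2^K$ and use $(s/t)^Kt^k\geq s^k$. We get
\[
\langle\psi,Q_{K,w}\psi\rangle^{1/2}\leq e^{s^2/2}
\left(\beta_K^{-1/2}(s/a)^Kq_w^{1/2}+2^Ks^{-1}r_w^{1/2}\right).
\]
The disks $D(w,s)$ are disjoint, so Minkowski's inequality and
\eqref{gap} complete the proof.
\end{proof}

Lemma~\ref{enlarge} applies to separated obstacles only, so we must
show that close pairs are rare. A point of a configuration is called
\emph{isolated} if all the other points are at distance at least $2s$
from it. Let $X(Z)$ be the number of non-isolated points of
$Z=(z_1,\dots,z_N)$. Let $\esp$ be the expectation for the density
$|\Psi|^2$.

\begin{Le}\label{close}
Let $m\geq2$ and $2a\leq s\leq\sqrt m/4$. For every admissible $\Psi$,
\[
\esp X\leq128\left(\frac{16es^2}m\right)^mN
+\left(2\pi\,16^ms^2\kappa_{m-1}+\frac12\right)\cE_a(\Psi).
\]
\end{Le}

\begin{proof}
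We argue as in \cite[Lemma 3]{Kl}. The operator $\Pi\car_{D(w,t)}\Pi$
is diagonal in the basis $(\varphi_{k,w})_k$ (see \cite{RW}). Its
eigenvalues satisfy
\[
e^{-t^2}\frac{t^{2k+2}}{(k+1)!}\leq
\lambda_k(t):=\frac1{k!}\int_0^{t^2}\xi^ke^{-\xi}d\xi
\leq\frac{t^{2k+2}}{(k+1)!} .
\]
Treating $k<m$ and $k\geq m$ separately, we obtain
\begin{equation}\label{klopp}
\Pi\car_{D(w,4s)}\Pi\leq\pi16^ms^2\,Q_{m-1,w}
+e^m\left(\frac{16s^2}m\right)^{m+1}\Pi\car_{D(w,\sqrt m)}\Pi .
\end{equation}
Fix $Z'$ and set $\psi:=\Psi(\cdot,Z')$ and $\mathcal U:=\{z;\ {\rm
dist}(z,Z')<2s\}$. Let $Y$ be a maximal $2s$-separated subset of $Z'$.
The disks $D(w,4s)$, $w\in Y$, cover $\mathcal U$. No point lies in
more than $4m/s^2$ of the disks $D(w,\sqrt m)$. Summing \eqref{klopp}
over $Y$ and using Lemma~\ref{enlarge}, we get
\[
\int_{\mathcal U}|\Pi\psi|^2\leq\pi16^ms^2\kappa_{m-1}\,q_{Z'}(\psi)
+64\left(\frac{16es^2}m\right)^m\|\psi\|^2 .
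\]
By \eqref{gap}, $\int_{\mathcal U}|\psi|^2\leq2\int_{\mathcal
U}|\Pi\psi|^2+q_{Z'}(\psi)/2$. As $\esp X=N\int dZ'\int_{\mathcal
U}|\psi|^2$, the lemma follows from \eqref{slice}.
\end{proof}

We turn to the proof of Theorem~\ref{lower}. We drop the index $j$,
write $\cE:=\cE_a(\Psi)$, and pass to a subsequence along which
$\omega_{\Psi,\Lambda_L}\to\omega$. We know that $\omega\in\cS$.

Consider the $(N-1)$-particle vectors $\Psi_w:=\sqrt N\,\Psi(w,\cdot)$.
Applying $\Pi$ in the variable $w$ turns $\Psi_w$ into $c_w\Psi$. So,
by \eqref{gap} and \eqref{slice},
\begin{equation}\label{proj}
\int\|\Psi_w\|^2dw=N,\qquad
N-\int\|c_w\Psi\|^2dw=\int\|\Psi_w-c_w\Psi\|^2dw\leq\frac\cE4 .
\end{equation}
As $\Psi$ is supported in $\Lambda_L^N$, we have
$\pi\|c_w\Psi\|^2=\langle\Psi,n_{0,w}\Psi\rangle
\leq\|\car_{\Lambda_L}\varphi_{0,w}\|^2$. The integral of this bound
over $w\notin\Lambda_L$ is $O(L)$. Since $\cE=o(L^2)$, \eqref{proj}
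gives $\omega(n_0)=\nu$.

Fix $k\in\{1,\dots,\ell\}$ and $s\in(0,1/4)$, and let $a\leq s/2$. Let
$\chi_w$ be the projection, in Fock space, onto the configurations with
no particle in $D(w,2s)$. Apply Lemma~\ref{enlarge} to
$\Psi(\cdot,Z')$, with $K=k$ and with $Y$ the set of isolated points of
$Z'$. Keep only the last term of $Q_{k,w}$, multiply by $N$ and
integrate over $Z'$. The result is
\begin{equation}\label{isol}
\int\|\chi_w\,c(\varphi_{k,w})\Psi_w\|^2dw
\leq\pi k!\,s^{-2k}\kappa_k\,\cE .
\end{equation}
To remove $\chi_w$, split $\varphi_{k,w}$ into its parts inside and
outside $D(w,2s)$. The inner part has norm $\lambda_k(2s)^{1/2}\leq2s$.
The annihilation operator of the outer part commutes with $\chi_w$ and
has norm at most $1$. Hence,
\[
\|(1-\chi_w)c(\varphi_{k,w})\Psi_w\|
\leq\|(1-\chi_w)\Psi_w\|+2s\|\Psi_w\| .
\]
Moreover, $\int\|(1-\chi_w)\Psi_w\|^2dw=\esp X$, and
$\pi\|c(\varphi_{k,w})c_w\Psi\|^2=\langle\Psi,n_{0,w}n_{k,w}\Psi\rangle$.
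Combining these facts with \eqref{proj} and \eqref{isol}, we obtain
\begin{equation}\label{key}
\Big(\frac{L^2}\pi\,\omega_{\Psi,\Lambda_L}(n_0n_k)\Big)^{1/2}
\leq\left(\pi k!\,s^{-2k}\kappa_k\cE\right)^{1/2}
+\sqrt{\esp X}+2s\sqrt N+\frac{\sqrt\cE}2 .
\end{equation}
As $\cE=O(a^2L^2)$, Lemma~\ref{close} with $m=2$ gives $\limsup
L^{-2}\esp X\leq Cs^4$, with $C$ independent of $s$. For fixed $s$, we
also have $a^{2k}s^{-2k}\kappa_k\to e^{s^2}/\beta_k$. Divide
\eqref{key} by $L$, let $j\to\infty$, and then let $s\to0$. This gives
$\omega(n_0n_k)=0$ for $k<\ell$ and
$\omega(n_0n_\ell)\leq\pi\ell!\,\epsilon/\beta_\ell$.
Theorem~\ref{lower} is proved.\qed

\section{The proof of Theorem~\ref{threshold}}\label{sec-threshold}
We now enlarge the obstacles beyond the distance between particles. If
the energy is small, each obstacle acts on $\Pi\psi$ almost as a zero
of order $m$, and above the filling factor $1/m$ there are too many
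such zeros. Counting zeros is classical in sampling theory \cite{Se}.
For exact multiples of the Laughlin function, a density bound of this
kind was proved by Lieb, Rougerie and Yngvason \cite{LRY}.

Fix $\sigma\in(0,1/2)$ such that $128(4e\sigma^2)^2\leq\delta/8$, and
set $s:=\sigma\sqrt m/2$. We assume that $a\leq s/2$. A large $R$ will
be chosen in terms of $\delta$ and $\sigma$. In this section, $C$
denotes constants depending only on $\delta,\sigma,R$ and $v$, and $M$
denotes quantities of the form $C^m(m/a^2)^{m-1}$. By \eqref{betalow},
$\kappa_{m-1}\leq M$. So Lemma~\ref{close} gives
\begin{equation}\label{few}
\esp X\leq\delta N/8+M\,\cE_a(\Psi).
\end{equation}
Set $\Theta(x):=\log_+(R/|x|)$ and $T:=\delta R^2/12$. Let $Y(Z')$ be
the set of isolated points of $Z'$. The enlarged obstacle is
\[
\mathcal C(Z'):=\Big\{z;\ {\rm dist}(z,Z')\geq2s,\ \
\sum_{w\in Y(Z')}\Theta\Big(\frac{z-w}{\sqrt m}\Big)
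\geq\frac{R^2}2+T\Big\}.
\]

\begin{Le}\label{large}
For $R\geq3$ and $\psi\in H^1(\C)$ of compact support,
\[
\int_{\mathcal C(Z')}|\psi|^2\leq4e^{-2mT}\|\psi\|^2+M\,q_{Z'}(\psi).
\]
\end{Le}

\begin{proof}
Set $g:=\Pi\psi$ and $J_w:=\langle\psi,Q_{m-1,w}\psi\rangle^{1/2}$. Fix
$z\in\mathcal C(Z')$. The function
\[
G(\zeta):=e^{m|\zeta|^2/2}(U_z^*g)(\sqrt m\,\zeta)
\]
is entire, and $|G(\zeta)|=e^{m|\zeta|^2/2}|g(z+\sqrt m\zeta)|$. Let
$Y_z:=Y(Z')\cap D(z,R\sqrt m)$ and $\zeta_w:=(w-z)/\sqrt m$. The points
$\zeta_w$, $w\in Y_z$, together with $0$, are $\sigma$-separated. In
particular, $\#Y_z\leq9R^2/\sigma^2$. The Blaschke product
\[
B(\zeta):=\prod_{w\in Y_z}
\left(\frac{R(\zeta-\zeta_w)}{R^2-\overline{\zeta_w}\zeta}\right)^m
\]
has modulus $1$ on $|\zeta|=R$. By the definition of $\mathcal C(Z')$,
$|B(0)|\leq e^{-mR^2/2-mT}$. The residue theorem gives
\[
\frac{G(0)}{B(0)}=\frac1{2\pi i}\oint_{|\zeta|=R}
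\frac{G(\zeta)}{\zeta B(\zeta)}\,d\zeta
-\sum_{w\in Y_z}{\rm Res}_{\zeta_w}\frac{G(\zeta)}{\zeta B(\zeta)} .
\]
The residue at $\zeta_w$ does not change if $g$ is replaced by
$g_w:=\sum_{k<m}\langle\varphi_{k,w},\psi\rangle\varphi_{k,w}$, because
$g-g_w$ vanishes to order $m$ at $w$. We compute it on the circle
$|\zeta-\zeta_w|=\sigma/2$, which corresponds to $\partial D(w,s)$.
There, $|g_w|\leq\sqrt m\,J_w$, $\sigma/2\leq|\zeta|\leq R+1$ and
$|B|^{-1}\leq(6R/\sigma)^{m\#Y_z}$. So the residue has modulus at most
$C^mJ_w$. We obtain
\[
|g(z)|\leq\frac{e^{-mT}}{2\pi}\int_0^{2\pi}
|g(z+R\sqrt m\,e^{i\vartheta})|\,d\vartheta+C^m\sum_{w\in Y_z}J_w .
\]
Square this and integrate over $z\in\mathcal C(Z')$. A given $w$
belongs to $Y_z$ only for $z$ in a disk of area $\pi mR^2$. Hence,
\[
\int_{\mathcal C(Z')}|g|^2\leq2e^{-2mT}\|g\|^2
+C^m\sum_{w\in Y(Z')}J_w^2 .
\]
Lemma~\ref{enlarge} and \eqref{gap} conclude the proof.
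\end{proof}

Let $W(Z)$ be the number of indices $i$ such that $z_i\in\mathcal
C(Z\setminus\{z_i\})$. The next lemma is deterministic.

\begin{Le}\label{crowd}
Let $R$ be large enough in terms of $\delta$ and $\sigma$, and let
$L/\sqrt m$ be large enough in terms of $R$ and $\delta$. If $\pi
N/L^2\geq(1+\delta)/m$, then, for every configuration $Z$ of $N$
distinct points in $\Lambda_L$,
\[
W(Z)\geq\frac1{2R^3}\left(N-\frac{4X(Z)}\delta\right).
\]
\end{Le}

\begin{proof}
We may assume that $X\leq\delta N/4$. Divide all lengths by $\sqrt m$
and set $L':=L/\sqrt m$. The isolated points then form a
$\sigma$-separated set $S\subset\Lambda_{L'}$, with $\#S\geq N/2$ and
$\#S\geq(1+\delta/2)L'^2/\pi$. For $w\in S$, set
\[
V(w):=\sum_{w'\in S\setminus\{w\}}\Theta(w-w').
\]
The points of $S\setminus\{w\}$ remain isolated when $w$ is removed. So
$w$ is counted in $W$ as soon as $V(w)\geq R^2/2+T$.

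We have $\int\Theta=\pi R^2/2$. Moreover, $-\Delta\Theta/(2\pi)$ is the
Dirac mass at $0$ minus the uniform probability measure on $|x|=R$.
Hence, $\hat\Theta\geq0$, and the form
$(\mu,\mu'):=\iint\Theta(x-y)\,d\mu(x)\,d\mu'(y)$ is nonnegative. Let
$\mu$ be the sum of the uniform probability measures on the circles
$\partial D(w,R^{-3})$, $w\in S$. Let $\mu'$ be the Lebesgue measure on
$\Lambda_{L'+2R+2}$. For large $L'$, the Cauchy--Schwarz inequality
gives
\[
(\mu,\mu)\geq\frac{(\mu,\mu')^2}{(\mu',\mu')}
\geq\frac{(\#S)^2}{(L'+2R+2)^2}\,\frac{\pi R^2}2
\geq\#S\left(1+\frac\delta3\right)\frac{R^2}2 .
\]
In $(\mu,\mu)$, each diagonal term equals $4\log R$. Since
$|\nabla\Theta|\leq2/\sigma$ for $|x|\geq\sigma/2$, the term indexed by
$w\neq w'$ is at most $\Theta(w-w')+4R^{-3}/\sigma$. It vanishes unless
$|w-w'|\leq R+1$, which leaves at most $9R^2/\sigma^2$ points $w'$ for
each $w$. So, for large $R$,
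\[
\frac1{\#S}\sum_{w\in S}V(w)\geq
\left(1+\frac\delta3\right)\frac{R^2}2-4\log R-1
\geq\frac{R^2}2+T+1 .
\]
On the other hand, $V\leq9R^2\sigma^{-2}\log(R/\sigma)\leq R^3$. Hence,
$V\geq R^2/2+T$ at no fewer than $\#S/R^3$ points of $S$.
\end{proof}

Fix $R$ as in Lemma~\ref{crowd} and such that $4e^{-2T}\leq1/(8R^3)$.
Let $\Psi$ be admissible, with $\pi N/L^2\geq(1+\delta)/m$ and $L$
large. By Lemma~\ref{crowd} and \eqref{few},
\[
\esp W\geq\frac N{4R^3}-M\,\cE_a(\Psi).
\]
By Lemma~\ref{large} and \eqref{slice},
\[
\esp W=N\int dZ'\int_{\mathcal C(Z')}|\Psi(z,Z')|^2dz
\leq\frac N{8R^3}+M\,\cE_a(\Psi).
\]
Thus, $\cE_a(\Psi)\geq N/M$. As $\nu>1/m$, this proves
Theorem~\ref{threshold}.\qed

\section{The proof of Theorem~\ref{upper}}\label{sec-upper}
We localize $\omega$ in a box of side $L_0$, multiply it by a Jastrow
factor as in \cite{Dy,SY}, and tile the plane with the result. The
localization is the geometric one in Fock space (see \cite{Le}). It is
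done by a multiplication operator, so it preserves the vanishing of the
pair correlation. We may assume that $I<\infty$.

Pick $\chi_0\in C_0^\infty(\Lambda_{1-\eta})$ with $0\leq\chi_0\leq1$
and $\int\chi_0^2\geq1-3\eta$. Set $\chi:=\chi_0(\cdot/L_0)$. The map
\[
\psi\mapsto\Pi\chi\psi\oplus(1-\chi\Pi\chi)^{1/2}\psi
\]
is an isometry from $L^2(\C)$ to ${\rm Ran}\,\Pi\oplus L^2(\C)$. Use it
to pull back the product of $\omega$ and the vacuum. This gives a gauge
invariant state on the CAR algebra over $L^2(\C)$. Its expectations of
normal ordered monomials are those of $\omega$, with $c(\psi)$ replaced
by
\[
c(\Pi\chi\psi)=\int\overline{\psi(x)}\chi(x)\,c_x\,dx .
\]
Its one particle density matrix is $\gamma=\chi\gamma_\omega\chi$,
where $0\leq\gamma_\omega\leq\Pi$ is that of $\omega$. So $\gamma$ is
trace class. A state on the CAR algebra with finite expected particle
number is normal in the Fock representation \cite[Section 5.2.3]{BR}.
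Our state is therefore given by a density matrix $\Gamma$ on Fock space
that commutes with the number operator $\cN$. Its $n$-point densities
are $\rho_n\prod_i\chi(x_i)^2$. By \eqref{corr}, and as $L_0\geq1$,
\begin{equation}\label{number}
\tr(\cN\Gamma)\geq(1-3\eta)\,\omega(n_0)\frac{L_0^2}\pi,\qquad
\tr(\cN^2\Gamma)\leq L_0^4 .
\end{equation}
Since $\cD\Pi=0$, the kinetic energy of $\Gamma$ is
\begin{equation}\label{kinetic}
4\|\cD\chi\gamma_\omega^{1/2}\|_{\rm HS}^2
=4\|(\bar\partial\chi)\gamma_\omega^{1/2}\|_{\rm HS}^2
\leq\frac1\pi\int|\nabla\chi_0|^2=:C_\eta^2 .
\end{equation}

Let $\mathcal J$ be the multiplication by $\prod_{i<j}f(z_i-z_j)$. As
$1-\mathcal J^2\leq\sum_{i<j}(1-f(z_i-z_j)^2)$, we have
$\tr((1-\mathcal J^2)\Gamma)\leq\theta$. Set $\Gamma':=\mathcal
J\Gamma\mathcal J/\tr(\mathcal J^2\Gamma)$. By \eqref{number} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{number2}
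\tr(\cN\Gamma')\geq\tr(\cN\Gamma)-\tr(\cN(1-\mathcal J^2)\Gamma)
\geq\tr(\cN\Gamma)-L_0^2\sqrt\theta>\frac{\nu L_0^2}\pi .
\end{equation}
Write $f_{ij}:=f(z_i-z_j)$. Pointwise, we have
\begin{multline*}
\sum_i|\nabla_i\mathcal J|^2+\sum_{i<j}v_a(z_i-z_j)\mathcal J^2\\
\leq\sum_{i\neq j}\left(|\nabla f_{ij}|^2
+\tfrac12v_a(z_i-z_j)f_{ij}^2\right)
+\sum_{i,j,k\text{ distinct}}|\nabla f_{ij}|\,|\nabla f_{ik}| .
\end{multline*}
By \eqref{corr}, the expectation of the right hand side in $\Gamma$ is
at most $L_0^2I$. Furthermore, $\cD_i(\mathcal J\Phi)=\mathcal
J\cD_i\Phi+\Phi\,\bar\partial_i\mathcal J$ and
$2|\bar\partial_i\mathcal J|=|\nabla_i\mathcal J|$. Apply this to the
eigenvectors $\Phi$ of $\Gamma$, and use Minkowski's inequality and
\eqref{kinetic}. We obtain a decomposition $\Gamma'=\sum_\alpha
p_\alpha|\Psi_\alpha\rangle\langle\Psi_\alpha|$ with
\begin{equation}\label{energy}
\sum_\alpha p_\alpha\,\cE_a(\Psi_\alpha)
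\leq\frac{(L_0\sqrt I+C_\eta)^2}{1-\theta} .
\end{equation}
Here, $\Psi_\alpha$ is admissible and has a definite number $N_\alpha$
of particles, all of them in the support of $\chi$.

By \eqref{number2}, there is a finite set $\mathcal F$ of indices with
$\sum_{\alpha\in\mathcal F}p_\alpha N_\alpha>\nu L_0^2/\pi$. The box
$\Lambda_L$ contains $K:=\lfloor L/L_0\rfloor^2$ disjoint translates of
$\Lambda_{L_0}$. For each $\alpha\in\mathcal F$, put a magnetic
translate of $\Psi_\alpha$ in $\lfloor p_\alpha K\rfloor$ of them. Then
take the antisymmetrized product. Particles in different boxes are at
distance larger than $\eta L_0\geq a$, so the energies add up. The
product has energy at most $K\sum_\alpha p_\alpha\cE_a(\Psi_\alpha)$.
If $\pi N/L^2\to\nu$, it has at least $N$ particles for large $L$.

Finally, $E_a(N,L)$ is nondecreasing in $N$, as one sees by freezing
one variable and dropping the nonnegative terms that involve it. Hence,
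\[
e_a^+(\nu)\leq\frac\pi{L_0^2}\sum_\alpha p_\alpha\,\cE_a(\Psi_\alpha),
\]
and \eqref{energy} completes the proof of Theorem~\ref{upper}.\qed

\begin{thebibliography}{99}

\bibitem{BR} Ola Bratteli and Derek~W. Robinson. {\em Operator algebras
and quantum statistical mechanics 2}. Springer-Verlag, Berlin, second
edition, 1997.

\bibitem{CHKR} Jean-Michel Combes, Peter~D. Hislop, Fr\'ed\'eric Klopp,
and Georgi Raikov. Global continuity of the integrated density of
states for random Landau Hamiltonians. {\em Comm. Partial Differential
Equations}, 29:1187--1213, 2004.

\bibitem{Dy} Freeman~J. Dyson. Ground-state energy of a hard-sphere
gas. {\em Phys. Rev.}, 106:20--26, 1957.

\bibitem{Ga} Qiang Gao. Improving the lower bound on the Laughlin gap:
an SDP search. arXiv:2610.12700, 2026.

\bibitem{Ha} F.~Duncan~M. Haldane. Fractional quantization of the Hall
effect: a hierarchy of incompressible quantum fluid states. {\em Phys.
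Rev. Lett.}, 51:605--608, 1983.

\bibitem{Kl} Fr\'ed\'eric Klopp. Lifshitz tails for alloy type models
in a constant magnetic field. {\em J. Phys. A}, 43:474029, 2010.

\bibitem{La} Robert~B. Laughlin. Anomalous quantum Hall effect: an
incompressible quantum fluid with fractionally charged excitations.
{\em Phys. Rev. Lett.}, 50:1395--1398, 1983.

\bibitem{Le} Mathieu Lewin. Geometric methods for nonlinear many-body
quantum systems. {\em J. Funct. Anal.}, 260:3535--3595, 2011.

\bibitem{LS} Mathieu Lewin and Robert Seiringer. Strongly correlated
phases in rapidly rotating Bose gases. {\em J. Stat. Phys.},
137:1040--1062, 2009.

\bibitem{LRY} Elliott~H. Lieb, Nicolas Rougerie, and Jakob Yngvason.
Local incompressibility estimates for the Laughlin phase. {\em Comm.
Math. Phys.}, 365:431--470, 2019.

\bibitem{OA} OpenAI. A Fock-space inequality and the Laughlin spectral
gap. Preprint, github.com/openai/math, 2026.

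\bibitem{RW} Georgi~D. Raikov and Simone Warzel. Quasi-classical versus
non-classical spectral asymptotics for magnetic Schr\"odinger operators
with decreasing electric potentials. {\em Rev. Math. Phys.},
14:1051--1072, 2002.

\bibitem{Ro} Nicolas Rougerie. The classical Jellium and the Laughlin
phase. arXiv:2203.06952, 2022.

\bibitem{SK} Michael~G. Scheer and Eslam Khalaf. A hierarchy of exact
lower bounds on the Laughlin spectral gap. arXiv:2610.18854, 2026.

\bibitem{Se} Kristian Seip. Density theorems for sampling and
interpolation in the Bargmann--Fock space I. {\em J. Reine Angew.
Math.}, 429:91--106, 1992.

\bibitem{SY} Robert Seiringer and Jakob Yngvason. Emergence of Haldane
pseudo-potentials in systems with short-range interactions. {\em J.
Stat. Phys.}, 181:448--464, 2020.

\bibitem{TK} Stuart~A. Trugman and Steven Kivelson. Exact results for
the fractional quantum Hall effect with general interactions. {\em
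Phys. Rev. B}, 31:5280--5284, 1985.

\end{thebibliography}
\end{document}
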